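\documentclass[twoside,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title{Arc-descent for the perfect loop functor via line bundles}
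\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Ivanov's theorem that the perfect loop functor $LX$ of a quasi-projective scheme $X$ over a local field is an arc-sheaf. The only result we quote is arc-descent over perfect rings, due to Bhatt--Mathew. Perfectoid spaces and Tannaka duality, on which the known proofs rest, are replaced by a finite computation with Teichm\"uller lifts. The argument is the same in equal and mixed characteristic, and it applies to every scheme with an ample family of line bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a new proof of the arc-descent theorem of \cite{Iva20}. We first show that a descent datum of rank one over the Witt vectors, with the uniformizer inverted, has enough invariant sections. We then use these sections to reduce descent for loop spaces to descent for functions.

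\subsection*{Loop spaces and arc-topology}
Let $\kappa$ be a perfect field of characteristic $p$. Let $k$ be either $\kappa(\!(\varpi)\!)$ or a finite totally ramified extension of $W(\kappa)[1/p]$ with uniformizer $\varpi$. A perfect $\kappa$-algebra $R$ has a ring of ramified Witt vectors $\bW(R)$, and we put $\wt R = \bW(R)[1/\varpi]$. The \emph{perfect loop functor} of a $k$-scheme $X$ is $LX \colon R \mapsto X(\wt R)$.

\begin{thma}[Theorem \ref{thm:main}]
Let $X$ be a quasi-projective $k$-scheme or, more generally, a $k$-scheme with an ample family of line bundles. Then $LX$ is a sheaf for the arc-topology on perfect $\kappa$-algebras.
\end{thma}

For quasi-projective $X$ this is due to Ivanov \cite[Thm.~5.1]{Iva20}; descent for the fpqc-topology goes back to Drinfeld \cite{Dri18}. Ivanov lifts rank one valuations along $\bW(R) \to \bW(R')$, carries $v$-descent for vector bundles on perfectoid spaces \cite{SW20} over to the arc-topology, and descends from a perfectoid cover of $\wt R$. This settles $X = \bP^n$, and immersions are treated in a further step. A second proof, valid for all separated $X$, was given recently in \cite[\S3]{Iva26}. It uses the same lifting of valuations and the same perfectoid cover. It combines them with Tannaka duality \cite{Bha16}, with descent for perfect complexes on perfectoid spaces \cite{And21,ALB25}, and with faithfully flat descent in rigid geometry \cite{Mat22}.

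The proof below uses no analytic geometry. It quotes one theorem, arc-descent over perfect rings (Theorem \ref{thm:BM}), and needs it only for the structure sheaf and for line bundles. We do not recover descent for vector bundles of higher rank, nor the case of a separated scheme without an ample family.

\subsection*{Line bundles}
Let $R \to R'$ be an arc-cover, put $R'' = R' \otimes_R R'$, and let $d_0,d_1 \colon \wt{R'} \to \wt{R''}$ be the two natural maps. The main step is the following.

\begin{thmb}[Theorem \ref{thm:sections}]
Let $g$ be a unit of $\wt{R''}$ satisfying the cocycle condition. Then the solutions $a \in \wt{R'}$ of $d_0a = g \cdot d_1a$ generate the unit ideal of $\wt{R'}$.
\end{thmb}

If $g$ is a unit of $\bW(R'')$, this follows from descent over perfect rings by successive approximation. The difficulty is that a descent datum over $\wt{R'}$ need not preserve any lattice; \S\ref{sec:example} gives an example. In rank one the remaining case is $g = \varpi^m$, where $m$ is a $\bZ$-valued cocycle. To treat it we replace $\varpi$ by a variable $z$, solve the equation in Laurent polynomials over $R'$, lift the coefficients to $\bW(R')$ and put $z = \varpi$. Lifting introduces errors, which negative powers of $\varpi$ then magnify. But solutions can be multiplied \emph{coefficient by coefficient}, and taking a high power in this sense makes the errors small.

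The role of $\bZ$-torsors here is familiar from Weibel's computation of $\Pic(R[z,z^{-1}])$ \cite{Wei91}, and from Gabber's formula for $\Pic(R(\!(z)\!))$, for which see \cite[\S3.1]{BC22}. We also need that line bundles on $\wt R$ are trivial arc-locally on $R$. This is a special case of results of Kedlaya \cite[Thm.~2.7]{Ked20} and Ivanov \cite[Thm.~6.1]{Iva20}, and we prove it directly in \S\ref{sec:valuation}.

\section{Notation and preliminaries}

\subsection{Setup}\label{sec:setup}
We keep $\kappa$, $k$, $\varpi$ as above, write $\caO_k$ for the integers of $k$, and write $\Perf_\kappa$ for the category of perfect $\kappa$-algebras. For $R \in \Perf_\kappa$, the ring $\bW(R)$ is $R[\![\varpi]\!]$ if $k$ has characteristic $p$, and $W(R) \otimes_{W(\kappa)} \caO_k$ otherwise. It is $\varpi$-torsion free and $\varpi$-adically complete, and $\bW(R)/\varpi = R$. Hence elements of $\bW(R)$ generate the unit ideal as soon as their images in $R$ do.

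The Teichm\"uller lift $[\cdot] \colon R \to \bW(R)$ is a multiplicative section of the reduction map, functorial in $R$. Each element of $\wt R$ has a unique expansion $\sum_{i \gg -\infty} [a_i]\varpi^i$ with $a_i \in R$. In particular, $\bW$ commutes with arbitrary products, and $R \mapsto \wt R$ commutes with finite products. If $R$ is a field, then $\bW(R)$ is a discrete valuation ring with uniformizer $\varpi$.

For a section $s$ of a line bundle $\caL$ on a scheme $X$, let $X_s$ be the open subscheme on which $s$ generates $\caL$. We say that $X$ \emph{has an ample family of line bundles} if, as $(\caL,s)$ varies, those $X_s$ which are affine cover $X$. This holds when $X$ carries an ample line bundle, and so for every quasi-projective $k$-scheme.

\subsection{The arc-topology}\label{sec:arc}
A ring map $R \to R'$ is an \emph{arc-cover} if, for every map $R \to V$ to a valuation ring of rank $\leq 1$, there is an extension $V \to V'$ of valuation rings of rank $\leq 1$ such that $R \to V'$ factors through $R'$ \cite[Def.~1.2]{BM21}. Arc-covers are surjective on spectra, and are stable under composition and base change. A functor $F \colon \Perf_\kappa \to \mathrm{Sets}$ is an \emph{arc-sheaf} if it preserves finite products and
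\[
F(R) \to F(R') \rightrightarrows F(R' \otimes_R R')
\]
is an equalizer diagram for every arc-cover $R \to R'$ in $\Perf_\kappa$.

Given a map $R \to R_0$ in $\Perf_\kappa$, let $R_n$ be the tensor product over $R$ of $n+1$ copies of $R_0$. These rings are perfect and form a cosimplicial $R$-algebra $R_\bullet$. We write $d_i$ for its coface maps, and for the maps they induce under any functor. If $G$ is a functor to abelian groups, a \emph{cocycle} is an element $g \in G(R_1)$ with $d_1g = d_0g \cdot d_2g$.

An augmented cosimplicial ring $A \to A_\bullet$ is called \emph{exact} if the complex
\[
0 \to A \to A_0 \to A_1 \to \cdots
\]
with differentials $\sum_i (-1)^i d_i$ is exact. In that case $A[1/f] \to A_\bullet[1/f]$ is exact for all $f \in A$.

\begin{thm}[Bhatt--Mathew]\label{thm:BM}
Let $R \to R_0$ be an arc-cover in $\Perf_\kappa$.
\begin{itemize}
\item[(i)] $R \to R_\bullet$ is exact.
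\item[(ii)] For every cocycle $c \in R_1^\times$, the elements $a \in R_0$ with $d_0a = c \cdot d_1a$ generate the unit ideal of $R_0$.
\end{itemize}
\end{thm}

Both statements are contained in \cite[Thm.~5.16]{BM21}, which extends a theorem of Bhatt--Scholze \cite{BS17} on the $v$-topology. It says that base change identifies the $\infty$-category of perfect complexes over $R$ with the limit of those over the $R_n$. Full faithfulness, applied to the shifts of $R$, gives (i). For (ii), view $c$ as a descent datum on the free module $R_0$. It descends to a perfect complex $P$ over $R$, which is a line bundle because $\Spec R_0 \to \Spec R$ is surjective. The image of $P \to P \otimes_R R_0 \cong R_0$ generates $R_0$ and consists of solutions.

\section{Arc-descent for the loop functor}

\begin{thm}\label{thm:main}
If the $k$-scheme $X$ has an ample family of line bundles, then $LX$ is an arc-sheaf on $\Perf_\kappa$.
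\end{thm}

There are three steps: 1) a point of $X(\wt R_0)$ with equal pull-backs to $\wt R_1$ descends, provided that it maps into affine opens of $X$ locally on $\Spec \wt R$ (\S\ref{sec:witt}); 2) after refining the cover, all line bundles on $\wt R_0$ are trivial (\S\ref{sec:valuation}); 3) the resulting cocycles have enough sections (\S\ref{sec:sections}). In \S\ref{sec:proof} we use 2) and 3) to verify the condition in 1).

\subsection{Witt vectors and arc-covers}\label{sec:witt}

\begin{lm}\label{lm:exact}
If $R \to R_0$ is an arc-cover in $\Perf_\kappa$, then $\wt R \to \wt R_\bullet$ is exact.
\end{lm}
\begin{proof}
It suffices to treat the complex $0 \to \bW(R) \to \bW(R_0) \to \cdots$. Let $\partial$ be its differential. Its terms are $\varpi$-torsion free, and it is exact modulo $\varpi$ by Theorem \ref{thm:BM}(i). So any cycle $x$ can be written as $x = \partial y_0 + \varpi x_1$ with $x_1$ again a cycle. Iterating, we get $x = \partial(\sum_i \varpi^i y_i)$.
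\end{proof}

\begin{lm}\label{lm:formal}
Let $A \to A_\bullet$ be an exact augmented cosimplicial $k$-algebra, and let $X$ be a $k$-scheme.
\begin{itemize}
\item[(i)] If $I \subseteq A$ is an ideal with $IA_0 = A_0$, then $I = A$.
\item[(ii)] The map $X(A) \to X(A_0)$ is injective.
\item[(iii)] Let $x_0 \in X(A_0)$ satisfy $d_0x_0 = d_1x_0$. Suppose that $\Spec A_0$ is covered by opens $\Spec A_0[1/f_\alpha]$ with $f_\alpha \in A$, each of which is mapped by $x_0$ into an affine open $U_\alpha \subseteq X$. Then $x_0$ comes from $X(A)$.
\end{itemize}
\end{lm}
\begin{proof}
(i): Choose $f_1,\dots,f_r \in I$ generating the unit ideal of $A_0$, and let $K$ be their Koszul complex over $A$. It is a bounded complex of free modules, so it is quasi-isomorphic to the total complex of $K \otimes_A A_\bullet$. Each $K \otimes_A A_n$ is acyclic, since the $f_i$ generate the unit ideal of $A_n$. As $K$ is bounded, the total complex is acyclic too. Hence $A/(f_1,\dots,f_r) = H_0(K) = 0$.

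(ii): Take two points of $X(A)$ with the same image. Their equalizer is a closed subscheme of an open $U \subseteq \Spec A$, and $\Spec A_0 \to \Spec A$ factors through it. Applying (i) to an ideal which defines the complement of $U$, we get $U = \Spec A$. So the equalizer is $\Spec A/J$ with $JA_0 = 0$. As $A \to A_0$ is injective, $J = 0$.

(iii): The map $\caO(U_\alpha) \to A_0[1/f_\alpha]$ given by $x_0$ is equalized by $d_0$ and $d_1$, so it lands in $A[1/f_\alpha]$. This gives $k$-morphisms $\Spec A[1/f_\alpha] \to X$. They agree on overlaps, by (ii) applied to $A[1/f_\alpha f_\beta] \to A_\bullet[1/f_\alpha f_\beta]$. Their sources cover $\Spec A$ by (i). Thus they glue to a point of $X(A)$ with image $x_0$.
\end{proof}

\subsection{Line bundles over products of valuation rings}\label{sec:valuation}

The idea of the next lemma, to compare with the Witt vectors of the residue field, comes from the proof of Kedlaya's theorem in \cite[\S14.2]{SW20}.

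\begin{lm}\label{lm:factor}
Let $V \in \Perf_\kappa$ be a valuation ring. Let $E$ be an $n \times n$-matrix over $\bW(V)$ whose $2 \times 2$-minors vanish and whose trace is a power of $\varpi$. Then $E = xy$ for a column $x$ and a row $y$ with entries in $\bW(V)$.
\end{lm}
\begin{proof}
The $\bW(V)$-module $\Lambda = \bW(V)^n \cap E\wt V^n$ contains the columns of $E$, so it suffices to show that $\Lambda$ is generated by one element. Note that $\Lambda \cap \varpi\bW(V)^n = \varpi\Lambda$. Let $\ff$ be the residue field of $V$. For $x \in \Lambda$, let $\nu(x) \in \bZ_{\geq 0} \cup \{\infty\}$ be the $\varpi$-adic order of the image of $x$ in $\bW(\ff)^n$. By the assumption on the trace, $\nu$ is finite on some column of $E$. Choose $x \in \Lambda$ with $\nu(x)$ minimal.

Let $w \in \Lambda$. Since the minors of $E$ vanish, $x_iw_j = x_jw_i$ for all $i,j$. The reductions $\bar x, \bar w \in V^n$ satisfy the same relations, and one of their $2n$ entries divides all the others. Therefore one of $\bar x$, $\bar w$ is a $V$-multiple of the other. If $\bar w \notin V\bar x$, then $\bar x = c\bar w$ for a non-unit $c \in V$, and so $x = [c]w + \varpi x'$ with $x' \in \Lambda$. But $[c]$ maps to $0$ in $\bW(\ff)$, so $\nu(x') = \nu(x) - 1$, a contradiction. Hence $w = [c_0]x + \varpi w_1$ with $c_0 \in V$ and $w_1 \in \Lambda$. Iterating, we get $w = (\sum_i [c_i]\varpi^i)x$.
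\end{proof}

\begin{prop}\label{prop:trivial}
Every $R \in \Perf_\kappa$ has an arc-cover $R \to S$ in $\Perf_\kappa$ such that all invertible $\wt S$-modules are free.
\end{prop}
\begin{proof}
We use a cover of the kind introduced in \cite[\S6]{BS17}. Let $S = \prod_{(\fp,V)} V$, where $\fp \in \Spec R$ and $V$ runs through the valuation rings of the field $\Frac(R/\fp)$ which contain $R/\fp$. Each $V$ is perfect, being a valuation ring of a perfect field. A map $R \to V'$ to a valuation ring, with kernel $\fp$, factors through $V' \cap \Frac(R/\fp)$ and hence through $S$. Thus $R \to S$ is an arc-cover.

An invertible $\wt S$-module $M$ is the image of an idempotent $n \times n$-matrix $e$ of rank one. Such a matrix has trace $1$ and vanishing $2 \times 2$-minors. Choose $N$ such that $E = \varpi^Ne$ has entries in $\bW(S) = \prod \bW(V)$. Applying Lemma \ref{lm:factor} in each factor, we find a column $x$ and a row $y$ over $\bW(S)$ with $E = xy$. Then $yx = \tr E = \varpi^N$ is a unit of $\wt S$. It follows that $x = ex$ is a basis of $M$.
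\end{proof}

\subsection{Sections of cocycles}\label{sec:sections}

Let $S \in \Perf_\kappa$. A locally constant function $m \colon \Spec S \to \bZ$ gives a finite decomposition $S = \prod_j S_j$, with $m = j$ on $\Spec S_j$. We write $\varpi^m$ for the unit $(\varpi^j)_j$ of $\wt S = \prod_j \wt S_j$. The following lemma is well known; compare \cite[Lm.~3.1.6]{BC22} and \cite[\S11.1]{Iva20}.

\begin{lm}\label{lm:units}
The map $(m,c,v) \mapsto \varpi^m[c]v$ is an isomorphism of groups, functorial in $S$,
\[
\Cont(\Spec S,\bZ) \times S^\times \times (1 + \varpi\bW(S)) \xrightarrow{\ \sim\ } \wt S^\times.
\]
\end{lm}
\begin{proof}
Let $g = \sum_i [g_i]\varpi^i$ be a unit. For $\fp \in \Spec S$ put $\ord_g(\fp) = \min\{i \colon g_i \notin \fp\}$. This is the valuation of the image of $g$ in $\bW(\Frac(S/\fp))[1/\varpi]$, so $\ord_{g^{-1}} = -\ord_g$. The sets $\{\ord_g \leq i\}$ are open, and likewise for $g^{-1}$. Hence $m = \ord_g$ is locally constant. After dividing by $\varpi^m$ we may assume that $\ord_g = 0$. Then $g_0$ lies in no prime ideal, while the $g_i$ with $i<0$ lie in all of them and so vanish, $S$ being reduced. Thus $g \in [g_0](1 + \varpi\bW(S))$ with $g_0 \in S^\times$. The map is injective because $m = \ord_g$ and $c$ is the reduction of $\varpi^{-m}g$.
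\end{proof}

\begin{thm}\label{thm:sections}
Let $R \to R_0$ be an arc-cover in $\Perf_\kappa$, and let $g \in \wt R_1^\times$ be a cocycle. Then
\[
\Gamma(g) = \{a \in \wt R_0 \colon d_0a = g \cdot d_1a\}
\]
generates the unit ideal of $\wt R_0$.
\end{thm}
\begin{proof}
By Lemma \ref{lm:units}, $g = \varpi^m[c]v$, where $m$, $c$ and $v$ are cocycles. Since $\Gamma(g')\Gamma(g'') \subseteq \Gamma(g'g'')$, we may treat the three factors separately.

\smallskip
\emph{Case $g = v \in 1 + \varpi\bW(R_1)$.} Suppose that $v \equiv 1 + [h]\varpi^i \bmod \varpi^{i+1}$ with $i \geq 1$. Then $h \in R_1$ is an additive cocycle, so $h = d_0a - d_1a$ for some $a \in R_0$ by Theorem \ref{thm:BM}(i). With $u_i = 1 + [a]\varpi^i$, the cocycle $v \cdot d_1u_i/d_0u_i$ is congruent to $1$ modulo $\varpi^{i+1}$. Doing this successively for $i = 1,2,\dots$, we obtain a unit $\prod_i u_i$ in $\Gamma(v)$.

\smallskip
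\emph{Case $g = [c]$.} If $a \in R_0$ satisfies $d_0a = c \cdot d_1a$, then $[a] \in \Gamma([c])$. These $a$ generate the unit ideal of $R_0$ by Theorem \ref{thm:BM}(ii), so their lifts generate the unit ideal of $\bW(R_0)$.

\smallskip
\emph{Case $g = \varpi^m$.} Write $R_1 = \prod_j S_j$, with $m = j$ on $\Spec S_j$. Let $\Sigma$ be the set of finitely supported sequences $a = (a_i)_{i \in \bZ}$ in $R_0$ such that
\begin{equation}\label{eq:shift}
d_0a_{i+j} = d_1a_i \quad \text{in } S_j, \qquad \text{for all } i,j \in \bZ.
\end{equation}
Two things are clear from \eqref{eq:shift}. First, $\Sigma$ is closed under termwise products. Second, for $a \in \Sigma$ we have
\[
\theta(a) := \sum_i [a_i]\varpi^i \in \Gamma(\varpi^m),
\]
because $d_0\theta(a) = \sum_i [d_0a_{i+j}]\varpi^{i+j} = \varpi^j d_1\theta(a)$ in $\wt S_j$.

We claim that there are $a^{(1)},\dots,a^{(n)} \in \Sigma$ and $b_1,\dots,b_n \in R_0$ with
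\begin{equation}\label{eq:delta}
\sum_{l=1}^n b_l\, a^{(l)}_i = \begin{cases} 1 & \text{if } i = 0, \\ 0 & \text{if } i \neq 0. \end{cases}
\end{equation}
Indeed, $R[z^{\pm 1/p^\infty}] \to R_0[z^{\pm 1/p^\infty}]$ is an arc-cover in $\Perf_\kappa$, and $z^m = (z^j)_j \in R_1[z^{\pm 1/p^\infty}]^\times$ is a cocycle for it. By Theorem \ref{thm:BM}(ii), the solutions $f \in R_0[z^{\pm 1/p^\infty}]$ of $d_0f = z^m d_1f$ generate the unit ideal. Multiplying a solution by any power of $z$ gives a solution, so $1 = \sum_l b_lf_l$ with solutions $f_l$ and constants $b_l \in R_0$. Now $f = \sum_i a_iz^i$ is a solution if and only if the equations \eqref{eq:shift} hold for all $i \in \bZ[1/p]$ and $j \in \bZ$. Hence the coefficients of $f_l$ with integral index form a sequence $a^{(l)} \in \Sigma$. Comparing coefficients in $1 = \sum_l b_lf_l$ gives \eqref{eq:delta}.

Put $y_i = \sum_l [b_l][a^{(l)}_i] \in \bW(R_0)$. By \eqref{eq:delta}, $y_0 \equiv 1$ and $y_i \equiv 0$ modulo $\varpi$ for $i \neq 0$. Only finitely many $y_i$ are non-zero. Choose $r \geq 1$ such that $y_i = 0$ for $i \leq -r$, and consider
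\[
u = \sum_i y_i^r\,\varpi^i.
\]
For $i > -r$ and $i \neq 0$, the $i$-th term lies in $\varpi^{r+i}\bW(R_0) \subseteq \varpi\bW(R_0)$. Thus $u \in 1 + \varpi\bW(R_0)$ is a unit. On the other hand, expanding the powers and using that $[\cdot]$ is multiplicative, we find
\[
u = \sum_{l_1,\dots,l_r = 1}^n [b_{l_1} \cdots b_{l_r}]\; \theta\big(a^{(l_1)} \cdots a^{(l_r)}\big),
\]
where the sequences are multiplied termwise. So $u$ lies in the ideal generated by $\Gamma(\varpi^m)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The functor $LX$ preserves finite products, since $R \mapsto \wt R$ does. Let $R \to R'$ be an arc-cover in $\Perf_\kappa$. By Lemmas \ref{lm:exact} and \ref{lm:formal}(ii), $LX(R) \to LX(R')$ is injective.

Let $x' \in LX(R')$ have equal images under the two maps to $LX(R' \otimes_R R')$. By Proposition \ref{prop:trivial} there is an arc-cover $R' \to R_0$ such that all invertible $\wt R_0$-modules are free. Form $R_\bullet$ from the composite arc-cover $R \to R_0$. The image $x_0 \in X(\wt R_0)$ of $x'$ satisfies $d_0x_0 = d_1x_0 =: x_1$. As $LX(R') \to LX(R_0)$ is also injective, it suffices to show that $x_0$ comes from $X(\wt R)$.

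Let $s$ be a section of a line bundle $\caL$ on $X$ such that $X_s$ is affine. Choose a basis $e$ of $x_0^\ast\caL$, and write $x_0^\ast s = be$ with $b \in \wt R_0$. Both $d_0e$ and $d_1e$ are bases of $x_1^\ast\caL$, so $d_0e = g \cdot d_1e$ for a unit $g$ of $\wt R_1$. The three pull-backs of $e$ to $\wt R_2$ are likewise bases of one line bundle, which shows that $g$ is a cocycle. From $d_0(be) = x_1^\ast s = d_1(be)$ we get $d_1b = g \cdot d_0b$. Hence every $a \in \Gamma(g)$ satisfies
\[
d_0(ab) = g \cdot d_1a \cdot d_0b = d_1(ab),
\]
that is, $ab \in \wt R$ by Lemma \ref{lm:exact}. By Theorem \ref{thm:sections},
\[
x_0^{-1}(X_s) = \Spec \wt R_0[1/b] = \bigcup_{a \in \Gamma(g)} \Spec \wt R_0[1/(ab)].
\]
The affine opens $X_s$ cover $X$. So Lemma \ref{lm:formal}(iii) applies to $\wt R \to \wt R_\bullet$, with the elements $ab$ as the $f_\alpha$, and $x_0$ comes from $X(\wt R)$. \qed

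\section{An example}\label{sec:example}

The case $g = \varpi^m$ of Theorem \ref{thm:sections} already occurs for $X = \bP^1$. Let $R_0 = \kappa[T^{1/p^\infty}]$, and let $R \subseteq R_0$ consist of the functions taking the same value at $0$ and $1$. Then $\Spec R$ is the perfection of a nodal curve, and $R \to R_0$ is integral and injective, hence an arc-cover. The reduced scheme $\Spec R_1$ is the disjoint union of the diagonal and the two points $(0,1)$ and $(1,0)$. Consider
\[
\xi = (\xi_0,\xi_1) = \big([1-T] + [T]\varpi,\ [T(1-T)]\big) \in \bW(R_0)^2.
\]
The ideal $(\xi_0,\xi_1)$ contains $[1-T]^2 = [1-T]\xi_0 - \varpi\xi_1$ and $\varpi[T]^2 = [T]\xi_0 - \xi_1$, and therefore contains $\varpi$. So $\xi$ spans a line subbundle $M \subseteq \wt R_0^{\,2}$, which is a point of $L\bP^1(R_0)$. The values of $\xi$ at $T=0$ and $T=1$ are $(1,0)$ and $(\varpi,0)$. Hence $d_0\xi = \varpi^m d_1\xi$, where $m$ is $0$ on the diagonal and $\pm 1$ at the other two points. In particular the two pull-backs of $M$ agree, and $M$ descends by Theorem \ref{thm:main}.

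As $\Spec R_0$ is connected, Lemma \ref{lm:units} shows that $m$ does not depend on the chosen basis of $M$. Moreover, every invertible $\bW(R_0)$-module is free, because $\Pic(R_0) = 0$ and $\bW(R_0)$ is $\varpi$-adically complete. Since $m \neq 0$, the descent datum on $M$ is not induced by any descent datum on a line bundle over $\bW(R_0)$.

\end{document}
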